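\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\I}{{\mathbf 1}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\BX}{{\mathbb X}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\Be}{{\mathrm{Beta}}}
\newcommand{\Di}{{\mathrm{Dir}}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Last's characterization of the Dirichlet process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Last characterized the Dirichlet process on an arbitrary measurable space
by a Mecke-type equation with an unknown mixing distribution.
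We derive his theorem from one elementary identity, the P\'olya urn
recursion for moments with an error term. Summing the identity over the
colours of the urn shows that the error vanishes, and this identifies the
process and the mixing distribution at the same time.
We also show by example that the theorem fails for the uniform distribution
on two points, which answers a question of Last.
\end{abstract}

\bigskip

\noindent
{\bf Keywords:}
Dirichlet process, Beta distribution, Mecke equation, P\'olya urn,
method of moments, size-biased sampling

\vspace{0.1cm}
\noindent
{\bf AMS MSC 2020:} 60G57, 62E10

\section{Introduction}\label{intro}

The Dirichlet process of Ferguson \cite{Ferguson73} is the random probability
measure that directs a P\'olya urn with a general set of colours; see
\cite{BlackwellMacQueen73}. This note is about an integral equation which
singles it out among all random measures.

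Let $(\BX,\cX)$ be any measurable space. We write $\bM$ for the set of
$s$-finite measures on $\BX$ and give it the $\sigma$-field generated by
the maps $\mu\mapsto\mu(B)$, $B\in\cX$. Random elements of $\bM$ are called
{\em random measures}. Given $\alpha>0$ and a probability measure $\nu$ on
$\BX$, a {\em Dirichlet process} with {\em parameter measure} $\alpha\nu$ is
a random measure $\zeta$ such that, for every finite measurable partition
$B_1,\ldots,B_d$ of $\BX$, the vector $(\zeta(B_1),\ldots,\zeta(B_d))$ has the
Dirichlet distribution $\Di(\alpha p_1,\ldots,\alpha p_d)$, where
$p_i:=\nu(B_i)$. Coordinates with $p_i=0$ are understood to be zero.
This distribution lives on the simplex
$\Delta_d:=\{z\in[0,1]^d:z_1+\cdots+z_d=1\}$ and has the moments
\begin{align}\label{dirmom}
\int z^k\,\Di(\alpha p_1,\ldots,\alpha p_d)(dz)
=\frac{(\alpha p_1)_{k_1}\cdots(\alpha p_d)_{k_d}}{(\alpha)_{|k|}},
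\quad k\in\N_0^d.
\end{align}
Here $z^k:=z_1^{k_1}\cdots z_d^{k_d}$ (with $0^0:=1$), $|k|:=k_1+\cdots+k_d$
and $(a)_n:=a(a+1)\cdots(a+n-1)$ (with $(a)_0:=1$).
The {\em Beta distribution} $\Be(1,\alpha)$ has the density
$\alpha(1-u)^{\alpha-1}$ on $(0,1)$.

Ferguson's description of the posterior distribution implies that a Dirichlet
process with parameter measure $\alpha\nu$ solves the equation
\begin{align}\label{Mecke}
\BE\int f(\zeta,x)\,\zeta(dx)
=\BE\iint f((1-u)\zeta+u\delta_x,x)\,G(du)\,\nu(dx)
\end{align}
with $G=\Be(1,\alpha)$; see also \cite{DSL23,Last20}.
Last \cite[Theorem 1.1]{Last20} found a converse in which $G$ is not
prescribed. Following him, we call $\nu$ {\em good} if it takes
some value other than $0$, $1/2$ and $1$.

\begin{theorem}[Last]\label{main}
Suppose that a random measure $\zeta$ on $\BX$ solves \eqref{Mecke} for every
measurable $f\colon\bM\times\BX\to[0,\infty)$, where $\nu$ is a good probability
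measure on $\BX$ and $G$ is a probability measure on $[0,1]$ with mean
$b_1\in(0,1)$. Put $\alpha:=(1-b_1)/b_1$. Then $G=\Be(1,\alpha)$, and
$\zeta$ is a Dirichlet process with parameter measure $\alpha\nu$.
\end{theorem}

If $G$ is already known to be $\Be(1,\alpha)$, then closely related
characterizations are due to Sethuraman \cite{Sethuraman94} and to
Dello Schiavo and Lytvynov \cite{DSL23}. For diffuse $\nu$ on a Borel space,
$G$ can be identified from McCloskey's theorem on size-biased permutations
\cite{McCloskey65}, as explained in \cite{Last20}.
The only proof of the full statement that we know of is the one in
\cite{Last20}, which has three stages. First, \eqref{Mecke} is established for the
Dirichlet process by means of its Poisson representation. Second, an unknown
solution on a two-point space is compared with this known solution, moment by
moment, which gives $G$. Third, the mixed moments of $\zeta$ are shown to obey a
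recursion involving binomial sums of Beta integrals, and \eqref{dirmom} is checked
against it with a summation formula for the Gamma function.

We replace these three stages by Lemma \ref{lrec}, which is proved in
Section \ref{srec} by inserting one polynomial into \eqref{Mecke}.
Theorem \ref{main} follows in Section \ref{sproof} by a single induction.
In Section \ref{ssym}, which is not needed for the proof, we show that
the assumption on $\nu$ cannot be dropped. This settles the problem posed in
\cite[Remark 3.2]{Last20}.

Besides \eqref{dirmom}, we use only the fact that a finite measure on a compact
subset of $\R^d$ is determined by its moments. In particular, we do not use that
the Dirichlet process solves \eqref{Mecke}, or even that it exists.
The variance argument for the total mass is taken from \cite{DSL23,Last20}.
The idea of determining the moments of $G$ inductively is Last's, and the
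expression \eqref{pivot} below, through which the assumption on $\nu$ enters,
appears in essence in his proof of \cite[Theorem 3.1]{Last20}.
Our test function is modelled on Stein's method for the Beta distribution
\cite{Doebler15,GoldsteinReinert13}; see Remark \ref{rstein}.

\section{A recursion for the moments}\label{srec}

In this section and the next, $\zeta$, $\nu$, $G$ and $\alpha$ are as in
Theorem \ref{main}. Let $V$ be independent of $\zeta$ and such that $1-V$ has
distribution $G$. Put
\begin{align*}
\eps_r:=(\alpha+r)\,\BE V^r-\alpha,\quad r\in\N_0.
\end{align*}
Since $\BE V=1-b_1=\alpha/(\alpha+1)$, we have $\eps_0=\eps_1=0$.

With $f\equiv1$, equation \eqref{Mecke} reads $\BE\zeta(\BX)=1$. With
$f(\mu,x)=\mu(\BX)\I\{\mu(\BX)<\infty\}$ it then reads
$\BE\zeta(\BX)^2=\BE[V\zeta(\BX)+1-V]=1$. Thus $\zeta(\BX)=1$ almost surely.

Given a measurable partition $B_1,\ldots,B_d$ of $\BX$, we write
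$Z:=(\zeta(B_1),\ldots,\zeta(B_d))$ and $p_j:=\nu(B_j)$, and we let
$e_1,\ldots,e_d$ be the unit vectors of $\R^d$. For
$f(\mu,x)=\I\{\mu(\BX)=1,\,x\in B_j\}\,g(\mu(B_1),\ldots,\mu(B_d))$,
equation \eqref{Mecke} becomes
\begin{align}\label{finite}
\BE Z_j\,g(Z)=p_j\,\BE g(e_j+V(Z-e_j)),\quad j=1,\ldots,d.
\end{align}
By linearity this holds for all bounded measurable $g\colon\Delta_d\to\R$.

\begin{lemma}\label{lrec}
Let $n\in\N_0$ be such that $\eps_r=0$ for all $r<n$. Then, for every partition
as above, every $k\in\N_0^d$ with $|k|=n$ and every $j\in\{1,\ldots,d\}$,
\begin{align}\label{rec}
(\alpha+n)\,\BE Z_jZ^k=(\alpha p_j+k_j)\,\BE Z^k+\eps_n\,p_j\,\BE(Z-e_j)^k.
\end{align}
\end{lemma}
{\em Proof.} We apply \eqref{finite} to the polynomial
\begin{align*}
g(z):=(\alpha+n)z^k-k_jz^{k-e_j},
\end{align*}
whose second term is absent if $k_j=0$. The left-hand side of \eqref{finite} is
$(\alpha+n)\,\BE Z_jZ^k-k_j\,\BE Z^k$.

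To compute the right-hand side, fix $z\in\Delta_d$, put $y(v):=e_j+v(z-e_j)$ and
expand
\begin{align*}
\varphi(v):=y(v)^k=\sum_{r=0}^na_rv^r.
\end{align*}
Then $a_0+\cdots+a_n=\varphi(1)=z^k$ and $a_n=(z-e_j)^k$.
Because $vy'(v)=y(v)-e_j$, the product rule gives
$v\varphi'(v)=ny(v)^k-k_jy(v)^{k-e_j}$. Consequently
\begin{align*}
g(y(v))=\alpha\varphi(v)+v\varphi'(v)=\sum_{r=0}^n(\alpha+r)a_rv^r,
\end{align*}
and so
\begin{align*}
\BE g(y(V))=\sum_{r=0}^n(\alpha+\eps_r)a_r=\alpha z^k+\eps_n(z-e_j)^k.
\end{align*}
As $V$ and $Z$ are independent, the right-hand side of \eqref{finite} is therefore
$\alpha p_j\,\BE Z^k+\eps_np_j\,\BE(Z-e_j)^k$. This is \eqref{rec}.\qed

\begin{remark}\label{rstein}\rm
If $G=\Be(1,\alpha)$, then $V$ has the density $\alpha v^{\alpha-1}$, and
integration by parts gives the Stein-type identity
$\BE[\alpha\varphi(V)+V\varphi'(V)]=\alpha\varphi(1)$ for polynomials $\varphi$.
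For general $G$, the number $\eps_r$ is the error in this identity for
$\varphi(v)=v^r$. We chose $g$ so that its restriction to each ray from $e_j$
has the form $\alpha\varphi+v\varphi'$. Without its last term, \eqref{rec} is the
rule of the P\'olya urn: after $n$ draws, $k_j$ of them of colour $j$, the next
draw has colour $j$ with probability $(\alpha p_j+k_j)/(\alpha+n)$.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sproof}

We show by induction that all $\eps_n$ vanish. Let $n\ge2$ and suppose that
$\eps_r=0$ for all $r<n$. For $|k|<n$, Lemma \ref{lrec} then says that
$(\alpha+|k|)\,\BE Z^{k+e_j}=(\alpha p_j+k_j)\,\BE Z^k$.
Starting from $\BE Z^0=1$, we obtain for every partition that
\begin{align}\label{mom}
\BE Z^k=\frac{(\alpha p_1)_{k_1}\cdots(\alpha p_d)_{k_d}}{(\alpha)_{|k|}},
\quad |k|\le n.
\end{align}
Now let $|k|=n$ and sum \eqref{rec} over $j$. Since $\sum_jZ_j=1$ and
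$\sum_j(\alpha p_j+k_j)=\alpha+n$, only the error terms survive:
\begin{align}\label{sum}
\eps_n\sum_{j=1}^dp_j\,\BE(Z-e_j)^k=0.
\end{align}
As $\nu$ is good, there is a partition into two sets whose masses $p_1,p_2$ are
positive and distinct. For this partition and $k=(n,0)$, the sum in \eqref{sum} is
$p_1\,\BE(-Z_2)^n+p_2\,\BE Z_1^n$. By \eqref{mom} this equals
\begin{align}\label{pivot}
\frac{\alpha p_1p_2}{(\alpha)_n}
\Big[(-1)^n(\alpha p_2+1)_{n-1}+(\alpha p_1+1)_{n-1}\Big].
\end{align}
The two rising factorials in the bracket are positive, and they are distinct
because $n\ge2$ and $p_1\ne p_2$. Hence \eqref{pivot} is not zero, and
\eqref{sum} gives $\eps_n=0$. The induction is complete.

We now have $\BE V^n=\alpha/(\alpha+n)$ for all $n\in\N_0$. These are the moments of
the density $\alpha v^{\alpha-1}$ on $(0,1)$, so $G=\Be(1,\alpha)$.
Moreover, \eqref{mom} holds for all $k$ and all partitions. By \eqref{dirmom},
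$\zeta$ is a Dirichlet process with parameter measure $\alpha\nu$.\qed

\section{The symmetric case}\label{ssym}

If $p_1=p_2=1/2$, then \eqref{pivot} vanishes for odd $n$ and the induction breaks
down. In this case the conclusion of Theorem \ref{main} can indeed be false.

\begin{proposition}\label{pcounter}
Let $\nu$ be the uniform distribution on $\BX=\{1,2\}$. Let $Y$ and $V$ be
independent random variables in $[0,1]$ with the respective distributions
\begin{align*}
\tfrac14\delta_0(dy)+\tfrac14\delta_1(dy)+\tfrac12\,dy
\qquad\text{and}\qquad
\tfrac13\delta_0(dv)+4v(1-v)\,dv,
\end{align*}
and let $G$ be the distribution of $1-V$. Then $G$ has mean $2/3$, and
$\zeta:=Y\delta_1+(1-Y)\delta_2$ solves \eqref{Mecke} for every measurable $f\ge0$.
However, $\zeta$ is not a Dirichlet process and $G$ is not a Beta distribution.
\end{proposition}
{\em Proof.} For $n\ge1$ we compute
\begin{gather*}
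\BE Y^n=\frac{n+3}{4(n+1)},\qquad \BE V^n=\frac{4}{(n+2)(n+3)},\\
\BE(1-Y)Y^n=\frac{1}{2(n+1)(n+2)}.
\end{gather*}
In particular $\BE(1-V)=2/3$. It also follows that
\begin{align}\label{symmom}
\BE(1-Y)Y^n=\tfrac12\,\BE V^n\,\BE Y^n,\quad n\in\N_0,
\end{align}
the case $n=0$ being clear. Moments determine finite measures on $[0,1]$, so
\begin{align}\label{sym2}
\BE(1-Y)g(Y)=\tfrac12\,\BE g(VY)
\end{align}
for all measurable $g\colon[0,1]\to[0,\infty)$. Applying this to $g(1-\cdot)$ and
using $Y\overset{d}{=}1-Y$, we also get
\begin{align}\label{sym1}
\BE Yg(Y)=\tfrac12\,\BE g(VY+1-V).
\end{align}
Equation \eqref{Mecke} is the sum of \eqref{sym1} with
$g(y)=f(y\delta_1+(1-y)\delta_2,1)$ and \eqref{sym2} with
$g(y)=f(y\delta_1+(1-y)\delta_2,2)$.
Finally, both $Y$ and $V$ have an atom and are not constant, which gives the
last assertion.\qed

\bigskip

Last asked in \cite[Remark 3.2]{Last20} whether the symmetry
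$Y\overset{d}{=}1-Y$, together with \eqref{symmom} and $0<\BE V<1$, forces $Y$ and
$V$ to be Beta distributed. By Proposition \ref{pcounter} it does not.

\begin{thebibliography}{9}

\bibitem{BlackwellMacQueen73}
Blackwell, D. and MacQueen, J.B. (1973).
Ferguson distributions via P\'olya urn schemes.
{\em Ann. Statist.} {\bf 1}, 353--355.

\bibitem{DSL23}
Dello Schiavo, L. and Lytvynov, E. (2023).
A Mecke-type characterization of the Dirichlet--Ferguson measure.
{\em Electron. Commun. Probab.} {\bf 28}, no.~21, 1--12.
First version: arXiv:1706.07602 (2017).

\bibitem{Doebler15}
D\"obler, C. (2015).
Stein's method of exchangeable pairs for the Beta distribution and generalizations.
{\em Electron. J. Probab.} {\bf 20}, no.~109.

\bibitem{Ferguson73}
Ferguson, T.S. (1973).
A Bayesian analysis of some nonparametric problems.
{\em Ann. Statist.} {\bf 1}, 209--230.

\bibitem{GoldsteinReinert13}
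Goldstein, L. and Reinert, G. (2013).
Stein's method for the Beta distribution and the P\'olya--Eggenberger urn.
{\em J. Appl. Probab.} {\bf 50}, 1187--1205.

\bibitem{Last20}
Last, G. (2020).
An integral characterization of the Dirichlet process.
{\em J. Theoret. Probab.} {\bf 33}, 918--930.
Statement numbers refer to the preprint arXiv:1803.11465.

\bibitem{McCloskey65}
McCloskey, J.W. (1965).
{\em A model for the distribution of individuals by species in an environment.}
Ph.D. thesis, Michigan State University.

\bibitem{Sethuraman94}
Sethuraman, J. (1994).
A constructive definition of Dirichlet priors.
{\em Statist. Sinica} {\bf 4}, 639--650.

\end{thebibliography}

\end{document}
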